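\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BR}{\mathsf{BR}_\delta}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\util}{\widehat{S}_\delta}
\newcommand{\OPT}{\widehat{S}^\star_\delta}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Simpler Proofs for Bayesian Persuasion under\\ Approximate Best Response}
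\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zhang proved that optimal Bayesian persuasion is $\mathsf{NP}$-hard when the receiver may take any action within $\delta$ of the best. We give a short proof by reduction from $3$-coloring, in which the sender's utility at every posterior is given by one formula. The proof works for every fixed $\delta\in(0,1]$ and uses only the payoffs $0$, $\delta$ and $1$. It also rules out a fully polynomial-time approximation scheme (FPTAS) unless $\mathsf{P}=\mathsf{NP}$. We give short proofs of their algorithmic results as well, with the same or better guarantees. The exact algorithm for few states becomes an enumeration of vertices, and the quasi-polynomial-time approximation scheme (QPTAS) becomes the exact linear program restricted to fewer signals.
\end{abstract}

\section{Introduction}

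In Bayesian persuasion \citep{KG11}, a sender who observes the state of the world commits to a rule for disclosing information, and a receiver acts on what is disclosed. If the receiver best responds exactly, a small linear program (LP) finds the sender's optimal rule. If the receiver may take any nearly optimal action, the sender's problem becomes combinatorial, as the next example shows.

\begin{example}\label{ex:cat}
A host (the sender) has a cat asleep in one of four rooms along a corridor, each equally likely. A guest (the receiver) can stay for tea, which is worth $1$, or open one door, which is worth $1$ if the cat is behind it and $0$ otherwise. The cat wakes if its own door or an adjacent one is opened. The host gets $0$ if it wakes and $1$ otherwise.

Suppose that the guest may take any action whose expected utility is less than $1$ below the best. Then the guest may open exactly those doors behind which the cat might be. By disclosing nothing, the host guarantees $1/4$. By disclosing the room, the host guarantees $0$. By disclosing only whether the room number is odd or even, the host guarantees $1/2$. This last rule is a proper coloring of the corridor.
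\end{example}

\citet{YZ24} studied the complexity of maximizing the sender's guarantee against such a receiver. They showed that the problem is $\mathsf{NP}$-hard, that it is tractable when there are few states or few actions, and that it has a QPTAS. Their proofs use a finely tuned reduction from subset sum, a search through a hyperplane arrangement, and an LP over small cells of posteriors. We show that none of these is needed. In particular, hardness follows from Example~\ref{ex:cat} once the corridor is replaced by a suitable graph.

\subsection{Our Results and Techniques}

Our main contribution is a new proof of the hardness theorem \citep[Theorem 6.1]{YZ24}. We also reprove the three algorithmic results that accompany it. Statement numbers in that paper refer to the arXiv version of February 2024. Below, $m$ is the number of states and $n$ is the number of actions.

\paragraph{LP formulation, and small action spaces.}
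We start from essentially the LP of Yang and Zhang, in which a signal names a set of actions that the receiver might take. We analyze it once, for an arbitrary family of such sets. Allowing all sets recovers their Proposition 4.2 (Section~\ref{sec:lp}).

\paragraph{Small state spaces.}
Yang and Zhang obtain running time $n^{O(m)}$ in their Corollary 5.6 by listing all sets of approximate best responses. This takes a bound on the number of cells of an arrangement, a connectivity lemma, and a graph search that solves an LP at each step. We never list these sets. The region under the sender's utility function is a union of polytopes, and all their defining inequalities come from a short list. It is therefore enough to enumerate the possible vertices (Section~\ref{sec:states}).

\paragraph{Hardness of the general problem.}
The original reduction starts from a balanced version of subset sum and uses three families of actions. One bounds the posterior probabilities from above, another bounds the nonzero ones from below, and the third tests the sum. A nested case analysis then shows that a good posterior is uniform on half of the states. Our reduction has one family of actions and an outside option, and it does not need to control the shape of a posterior. The upper bound on the sender's utility is a single use of the pigeonhole principle (Section~\ref{sec:hard}). It gives strong $\mathsf{NP}$-hardness and an inverse-polynomial gap, neither of which follows from the subset sum reduction.

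\paragraph{Approximation in quasi-polynomial time.}
The original QPTAS uses a second LP, which confines each posterior to a cell around a sparse distribution. Its analysis tracks errors both into and out of the cells. We use sparse distributions only to propose sets of actions, and pass those sets to the LP that we have already analyzed. No cells are needed. The bound on the number of signals improves from $O(n^2m^{\lceil 12.5\log(2n)/\eps^2\rceil})$ in their Theorem 7.1 to $n^2m^{\lceil 2\ln(2n)/\eps^2\rceil}$ (Section~\ref{sec:qptas}).

\subsection{Related Works}

\paragraph{Approximate best response.}
The closest work is \citet{YZ24}, and we know of no other proof of its theorems. We take three ideas from it: labeling a signal by a set of actions and a reference action, sampling only for the sender's utility, and using a guessing action that becomes available whenever its state has positive probability (their ``benign guess''). Earlier, \citet{GHWX23} studied the same behavior in Stackelberg games. They ruled out an FPTAS by a reduction from exact cover, and gave a QPTAS that searches near sparse strategies.

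\paragraph{Coloring and hardness of signaling.}
Using a coloring as a signaling scheme, and bounding the value of every posterior through independent sets, is a known pattern. \citet{DX17}, building on \citet{CCD15}, use it for public persuasion of many receivers, starting from a gap version of coloring. Our reduction has one receiver and needs only ordinary $3$-coloring. It encodes colorings as independent sets of the Cartesian product $G\,\square\,K_3$, which is classical. The inequality behind Claim~\ref{claim:no} also follows from the theorem of \citet{MS65}, but we prove it directly.

\paragraph{Algorithms for signaling.}
Splitting posteriors into vertices of polytopes is a standard method when there are few states; see, for example, \citet{BCMRG22} on ad auctions. Approximation by sparse distributions goes back to \citet{Alt94} and \citet{LMM03}, and was applied to signaling by \citet{CCD15}, among others.

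\section{Preliminaries}\label{sec:prelim}

\subsection{Bayesian persuasion}

\paragraph{Basic setting.}
An instance has a set $\Omega$ of $m$ states, a set $\cA$ of $n\ge2$ actions, a prior $\mu_0$ in the simplex $\Delta(\Omega)$, and utilities $s,r:\Omega\times\cA\to[0,1]$ for the sender and the receiver. All input numbers are rational. For $x\in\R^\Omega$ and $T\subseteq\Omega$, write $x(T)=\sum_{\omega\in T}x(\omega)$ and $s(x,a)=\sum_\omega x(\omega)s(\omega,a)$, and define $r(x,a)$ in the same way.

\paragraph{Signaling schemes.}
A scheme $\varphi$ has finitely many signals, and sends signal $\sigma$ in state $\omega$ with probability $\varphi(\omega,\sigma)$. The vectors $x_\sigma$ given by $x_\sigma(\omega)=\mu_0(\omega)\varphi(\omega,\sigma)$ are nonnegative and sum to $\mu_0$. Conversely, any finite family of nonnegative vectors with sum $\mu_0$ defines a scheme, by $\varphi(\omega,\sigma)=x_\sigma(\omega)/\mu_0(\omega)$ on the support of $\mu_0$. Signal $\sigma$ has probability $\varphi(\sigma)=x_\sigma(\Omega)$ and posterior $\mu_\sigma=x_\sigma/\varphi(\sigma)$. We ignore signals of probability zero.

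\subsection{Robust utility}

Given a tolerance $\delta>0$, a receiver with posterior $\mu$ may take any action in
\[
\BR(\mu)=\Big\{a\in\cA:\ r(\mu,a)>\max_{b\in\cA}r(\mu,b)-\delta\Big\}.
\]
The sender's guarantee at $\mu$ and the \emph{robust utility} of a scheme are
\[
f(\mu)=\min_{a\in\BR(\mu)}s(\mu,a),
\qquad
\util(\varphi)=\sum_\sigma\varphi(\sigma)f(\mu_\sigma).
\]
Let $\OPT=\sup_\varphi\util(\varphi)$. Proposition~\ref{prop:actions} shows that the supremum is attained. This is the model of \citet{YZ24}, including the strict inequality.

Besides basic facts about polytopes and linear programming, we use two published results. First, deciding whether a graph has a proper $3$-coloring is $\mathsf{NP}$-complete \citep{GJS76}. Second, if $X$ is the average of $k$ independent $[0,1]$-valued random variables and $\eta>0$, then each of the events $X\ge\mathbb{E}X+\eta$ and $X\le\mathbb{E}X-\eta$ has probability at most $e^{-2k\eta^2}$ \citep{Hoe63}.

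\section{LP formulation and algorithm with small action spaces}\label{sec:lp}

To guarantee utility $t$, the sender needs each action either to pay at least $t$ or to be unattractive to the receiver. We record these alternatives in a \emph{label}, which is a pair $(A,b)$ with $b\in A\subseteq\cA$. Let $C_{(A,b)}$ be the convex cone of all $(x,t)\in\R_{\ge0}^\Omega\times\R_{\ge0}$ such that
\begin{equation}\label{eq:cone}
s(x,a)\ge t\quad\text{for }a\in A,
\qquad\quad
r(x,b)-r(x,a)\ge\delta\,x(\Omega)\quad\text{for }a\notin A.
\end{equation}
Every point of this cone satisfies $0\le t\le s(x,b)\le x(\Omega)$.

\begin{lemma}\label{lem:cone}
Let $\mu\in\Delta(\Omega)$.
\begin{enumerate}
\item[(i)] If $(\mu,t)\in C_{(A,b)}$, then $t\le f(\mu)$.
\item[(ii)] If $A\supseteq\BR(\mu)$ and $b$ maximizes $r(\mu,\cdot)$, then $\big(\mu,\min_{a\in A}s(\mu,a)\big)\in C_{(A,b)}$.
\end{enumerate}
\end{lemma}
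\begin{proof}
In (i), every action outside $A$ is worse than $b$ by at least $\delta$ for the receiver. Hence $\BR(\mu)\subseteq A$, and $f(\mu)\ge t$. In (ii), every action outside $A$ is outside $\BR(\mu)$, so it is worse than $b$ by at least $\delta$.
\end{proof}

For a family $\cF$ of nonempty subsets of $\cA$, let $\Sigma_\cF$ be the set of labels $(A,b)$ with $A\in\cF$. Figure~\ref{fig:lp} gives an LP with one signal for each such label.

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\[
\text{maximize}\ \sum_{\sigma\in\Sigma_\cF}t_\sigma
\qquad\text{subject to}\quad
\sum_{\sigma\in\Sigma_\cF}x_\sigma=\mu_0,
\qquad
(x_\sigma,t_\sigma)\in C_\sigma\quad\forall\sigma\in\Sigma_\cF.
\]
\end{minipage}}
\caption{The linear program $\mathrm{LP}(\cF)$.}\label{fig:lp}
\end{figure}

\begin{definition}
For $\eps\ge0$, the family $\cF$ is an \emph{$\eps$-cover} if for every $\mu\in\Delta(\Omega)$ there is $A\in\cF$ with
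\[
\BR(\mu)\ \subseteq\ A\ \subseteq\ \{a:\ s(\mu,a)\ge f(\mu)-\eps\}.
\]
\end{definition}

\begin{lemma}\label{lem:cover}
If $\cF$ is an $\eps$-cover, then $\mathrm{LP}(\cF)$ has an optimal solution, and the vectors $x_\sigma$ of any optimal solution define a scheme with robust utility at least $\OPT-\eps$.
\end{lemma}
\begin{proof}
Let $\varphi$ be any scheme. For each of its signals $\tau$, the cover and Lemma~\ref{lem:cone}(ii) give a label in $\Sigma_\cF$ whose cone contains a point $(\mu_\tau,t)$ with $t\ge f(\mu_\tau)-\eps$. Multiply this point by $\varphi(\tau)$, and add up the points that have the same label. The result is a feasible solution of value at least $\util(\varphi)-\eps$. The objective never exceeds $1$, so the LP has an optimum, of value at least $\OPT-\eps$.

Conversely, consider the scheme defined by any feasible solution. If $x_\sigma\ne0$, then scaling and Lemma~\ref{lem:cone}(i) give $t_\sigma\le x_\sigma(\Omega)f(\mu_\sigma)$. If $x_\sigma=0$, then $t_\sigma=0$. So the robust utility is at least $\sum_\sigma t_\sigma$.
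\end{proof}

The family of all nonempty subsets of $\cA$ is a $0$-cover with $n2^{n-1}$ labels. This gives the following.

\begin{proposition}[Small action spaces]\label{prop:actions}
An optimal scheme with at most $n2^{n-1}$ signals exists, and it can be computed by an LP with $O(2^nmn)$ variables.
\end{proposition}

\section{Exact algorithm with small state spaces}\label{sec:states}

When there are few states, we can list in advance all the posteriors that the sender needs.

\begin{theorem}\label{thm:states}
An optimal scheme can be computed by solving at most $n(2n+2)^m$ systems of $m+1$ linear equations, and then one LP with $m$ equations and at most $n(2n+2)^m$ nonnegative variables. The running time is $n^{O(m)}$ times a polynomial in the input length.
\end{theorem}
\begin{proof}
For each $b\in\cA$, consider the following $m+2n+1$ equations in $(\nu,t)\in\R^\Omega\times\R$:
\begin{equation}\label{eq:list}
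\begin{gathered}
t=0,\qquad \nu(\omega)=0\quad(\omega\in\Omega),\\
s(\nu,a)=t\quad(a\in\cA),\qquad r(\nu,b)-r(\nu,a)=\delta\quad(a\in\cA).
\end{gathered}
\end{equation}
Choose $m$ of them in every possible way, and add the equation $\nu(\Omega)=1$. Whenever the system has a unique solution and that solution has $\nu\ge0$, put $\nu$ in a set $\cP$. There are $n\binom{m+2n+1}{m}\le n(2n+2)^m$ systems, and their solutions have polynomial bit length by Cramer's rule. Now solve
\[
\text{maximize}\ \sum_{\nu\in\cP}p_\nu f(\nu)
\qquad\text{subject to}\quad
\sum_{\nu\in\cP}p_\nu\,\nu=\mu_0,\quad p\ge0.
\]
For feasible $p$, the vectors $p_\nu\nu$ define a scheme whose robust utility is the objective value. It remains to show that nothing is lost by using only posteriors in $\cP$.

Let $\mu$ be any posterior. By Lemma~\ref{lem:cone}(ii), there is a label $(A,b)$ such that $(\mu,f(\mu))$ lies in the polytope $\{(\nu,t)\in C_{(A,b)}:\nu(\Omega)=1\}$. Write this point as a convex combination $\sum_i\lambda_i(\nu_i,t_i)$ of vertices. Each vertex is determined by $\nu(\Omega)=1$ and $m$ tight inequalities, all of which appear in \eqref{eq:list}. Hence $\nu_i\in\cP$, and Lemma~\ref{lem:cone}(i) gives
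\[
\mu=\sum_i\lambda_i\nu_i,\qquad f(\mu)=\sum_i\lambda_it_i\le\sum_i\lambda_if(\nu_i).
\]
Splitting every posterior of a scheme $\varphi$ in this way gives a feasible $p$ of value at least $\util(\varphi)$.
\end{proof}

\begin{remark}[Degenerate instances]
The proof needs no general position assumption. The graph search in Lemma 5.4 and Theorem 5.5 of \citet{YZ24}, which adds or removes one action at a time, does need one. For example, take two states, $\delta\le1$, and three actions with $r(\omega,a_0)=\delta$ and $r(\omega,a_1)=r(\omega,a_2)=\delta\cdot\ind{\omega=\omega_1}$. The only sets $\BR(\mu)$ are $\{a_0\}$ and $\{a_0,a_1,a_2\}$, and they differ in two actions.
\end{remark}

\section{Hardness of computing the optimal robust scheme}\label{sec:hard}

This section proves the main theorem. It depends only on Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:hard}
For every fixed rational $\delta\in(0,1]$, computing $\OPT$ is $\mathsf{NP}$-hard, and so is computing an optimal scheme. Both remain $\mathsf{NP}$-hard when an additive error of $1/m^2$ is allowed, the prior is uniform, $s$ takes values in $\{0,1\}$, and $r$ takes values in $\{0,\delta\}$. In particular, there is no FPTAS unless $\mathsf{P}=\mathsf{NP}$.
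\end{theorem}
\begin{proof}
We reduce from $3$-coloring. Let $G=(V,E)$ be a simple graph with $N\ge2$ vertices.

\paragraph{States and prior.}
Let $\Omega=V\times\Z_3$, with the uniform prior. We read the state $(v,i)$ as ``$v$ has color $i$''. Say that $(u,i)$ and $(v,j)$ \emph{conflict} if $u=v$, or if $uv\in E$ and $i=j$. Let $\Gamma(\omega)$ be the set of states that conflict with $\omega$, which includes $\omega$ itself. A set of states is \emph{independent} if no two distinct members conflict. An independent set contains at most one state for each vertex, and the independent sets of size $N$ are exactly the proper $3$-colorings of $G$.

\paragraph{Actions and utilities.}
The receiver can pass, written $\bot$, or guess a state $\omega$, written $a_\omega$. When the true state is $\omega'$, the utilities are
\begin{align*}
r(\omega',\bot)&=\delta, & r(\omega',a_\omega)&=\delta\cdot\ind{\omega'=\omega},\\
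s(\omega',\bot)&=1, & s(\omega',a_\omega)&=\ind{\omega'\notin\Gamma(\omega)}.
\end{align*}
At any posterior $\mu$, passing is optimal for the receiver and yields $\delta$, while $a_\omega$ yields $\delta\mu(\omega)$. So $a_\omega\in\BR(\mu)$ if and only if $\mu(\omega)>0$, and therefore
\begin{equation}\label{eq:value}
f(\mu)=1-\max_{\omega\in\supp(\mu)}\mu(\Gamma(\omega)).
\end{equation}

\begin{claim}\label{claim:yes}
If $G$ is $3$-colorable, then $\OPT\ge1-\frac1N$.
\end{claim}
\begin{proof}
Let $c:V\to\Z_3$ be a proper coloring. In state $(v,i)$, send the signal $i-c(v)$. The posterior after signal $j$ is uniform on $\{(v,c(v)+j):v\in V\}$, which is an independent set of size $N$. Every term of the maximum in \eqref{eq:value} is then $1/N$.
\end{proof}

\begin{claim}\label{claim:no}
If $G$ is not $3$-colorable, then $\OPT\le1-\frac1{N-1}$.
\end{claim}
\begin{proof}
Let $\mu$ be any posterior, and let $I$ be a maximal independent subset of $\supp(\mu)$. Then $|I|\le N-1$. By maximality, the sets $\Gamma(\omega)$ with $\omega\in I$ cover $\supp(\mu)$, so one of them has mass at least $\frac1{N-1}$. By \eqref{eq:value}, $f(\mu)\le1-\frac1{N-1}$. The robust utility of any scheme is an average of such values.
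\end{proof}

The two bounds differ by $\frac1{N(N-1)}>9/m^2$, so an estimate of $\OPT$ to within $1/m^2$ decides whether $G$ is $3$-colorable. A scheme within $1/m^2$ of optimal provides such an estimate, because its robust utility can be evaluated in polynomial time.
\end{proof}

\begin{remark}[Ties are not essential]
Keep the same instance, let $\eta=1/(6N^2)$, and give the receiver any tolerance in $[(1-\eta)\delta,\delta)$, with either a strict or a weak inequality. Guesses outside the support are still unavailable, so Claim~\ref{claim:yes} holds. Every state of mass greater than $\eta$ can be guessed, and these states have total mass at least $1-\frac1{2N}$. Applying the proof of Claim~\ref{claim:no} to them gives the upper bound $1-\frac1N-\frac1{2N(N-1)}$. So half of the gap remains.
\end{remark}

\section{Approximation in quasi-polynomial time}\label{sec:qptas}

By Lemma~\ref{lem:cover}, a QPTAS needs only a small $\eps$-cover. Let $k=\lceil2\ln(2n)/\eps^2\rceil$. Let $\cF_k$ consist of the sets
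\[
A(\nu,c)=\{a\in\cA:\ s(\nu,a)\ge s(\nu,c)\},
\]
where $c\in\cA$ and $\nu$ is the empirical distribution of a sequence of $k$ states. There are at most $nm^k$ such sets, and hence at most $n^2m^k$ labels.

\begin{theorem}\label{thm:qptas}
For all $\eps,\delta>0$, an optimal solution of $\mathrm{LP}(\cF_k)$ gives a scheme with at most $n^2m^{\lceil2\ln(2n)/\eps^2\rceil}$ signals and robust utility at least $\OPT-\eps$. It can be computed in time polynomial in $m^k$ and the input length.
\end{theorem}
\begin{proof}
We show that $\cF_k$ is an $\eps$-cover. Fix $\mu$, and let $\nu$ be the empirical distribution of $k$ independent samples from $\mu$. Consider the conditions
\begin{align}
s(\nu,a)&>f(\mu)-\eps/2 &&\text{for each $a$ with }s(\mu,a)\ge f(\mu),\label{eq:good}\\
s(\nu,a)&<f(\mu)-\eps/2 &&\text{for each $a$ with }s(\mu,a)<f(\mu)-\eps.\label{eq:bad}
\end{align}
There are at most $n$ of them. By Hoeffding's inequality, each fails with probability at most $e^{-k\eps^2/2}\le\frac1{2n}$. So we can fix a $\nu$ that satisfies them all.

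Let $c$ minimize $s(\nu,\cdot)$ over $\BR(\mu)$. Then $\BR(\mu)\subseteq A(\nu,c)$. Condition \eqref{eq:good} applies to $c$, so every $a\in A(\nu,c)$ has $s(\nu,a)>f(\mu)-\eps/2$. By \eqref{eq:bad}, every such $a$ has $s(\mu,a)\ge f(\mu)-\eps$. Thus $\cF_k$ is an $\eps$-cover, and Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\end{document}
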